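# Neutral Pion Photoproduction with Broken Isospin: The Low-Energy Theorem to Fourth Order

Claude

*Autonomous unpublished manuscript*

## Contents

1 Introduction

2 Chiral Perturbation Theory with Broken Isospin
- 2.1 Counting Rules and Kinematics
- 2.2 Fields and Vertices
- 2.3 Tree Graphs and Virtual Photons
- 2.4 Neutral Pion Loops

3 The Charged Pion Cloud
- 3.1 The Static Limit
- 3.2 Recoil Corrections from Unitarity and Crossing
- 3.3 The Low-Energy Theorem
- 3.4 The Higher Multipoles
- 3.5 Checks and Numbers

4 Summary and Outlook

## 1 Introduction

Neutral pion photoproduction at threshold is sensitive to chiral symmetry breaking, because its electric dipole amplitude vanishes with the pion mass. A central result in Meißner's lectures [1] is the low-energy theorem (LET) of ref. [2] for the proton,

$$E_{0+}=-\frac{eg_{\pi N}}{8\pi m}\,\mu\Big\{1-\Big[\frac{3+\kappa_p}{2}+\Big(\frac{m}{4F_\pi}\Big)^2\Big]\mu+O(\mu^2)\Big\},\qquad \mu=\frac{M_\pi}{m}. \tag{1.1}$$

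The term with $F_\pi$ is a loop effect missing from the older theorem [3]. Equation (1.1) assumes isospin symmetry, and ref. [1] poses the systematic inclusion of isospin breaking as an open problem.

The symmetric amplitude has since been calculated to fourth order [4,5]. There the cusp is put in its place by adjusting the pion mass in the loops. Covariant calculations are also available [6,7], and ref. [7] combines physical masses in the loops with symmetric vertices. Unitarity [8] and non-relativistic field theory [9] describe the cusp with physical masses, but leave the threshold amplitude as a free parameter. The chiral Lagrangian with virtual photons is known [10] and has been applied to the pion-nucleon scattering lengths [11]. To my knowledge, the corresponding calculation for photoproduction has not been done.

Here I carry it out for $\gamma p\to\pi^0p$ and $\gamma n\to\pi^0n$ to fourth order, that is, to complete one-loop accuracy. The main result is eq. (3.13), a closed expression for $E_{0+}$ at and above threshold. It includes both mass splittings, the isospin-breaking vertices and virtual photons. It needs no more fit parameters per channel than the symmetric result. Section 3.4 gives the corrections to all other multipoles.

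## 2 Chiral Perturbation Theory with Broken Isospin

### 2.1 Counting Rules and Kinematics

Consider $\gamma(k)+N\to\pi^0(q)+N$. The target has mass $m$, charge $Z$ and magnetic moment $\hat\mu=Z+\kappa$, and $\eta=+1\,(-1)$ for the proton (neutron). Its isospin partner $N'$ has mass $m+\delta$. In the notation of ref. [11], the strong and electromagnetic parts of $\delta=\delta_s+\delta_e$ are

$$\delta_s=-4\eta Bc_5(m_d-m_u),\qquad \delta_e=\eta f_2e^2F^2 . \tag{2.1}$$

I write $F=F_\pi$, $g=g_A$, $M=M_{\pi^\pm}$, $M_0=M_{\pi^0}$, $\Delta=M^2-M_0^2$ and, from now on, $\mu=M_0/m$.

I use the heavy baryon expansion with the standard counting [10]. Momenta and $e$ are $O(p)$ and quark masses are $O(p^2)$, so $\delta$ and $\Delta$ are $O(p^2)$. The ratio $M_0/M$ is not expanded. Equation (1.1) contains the orders $p^2$ and $p^3$. At order $p^4$ one needs tree graphs and one-loop graphs with at most one insertion from the second-order nucleon Lagrangian ${\cal L}^{(2)}$.

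In the c.m. frame, let $W$ be the total energy and $\omega$ the pion energy. The symbols $k$ and $q$ in scalar formulae denote the lengths of the three-momenta, so that $q^2=\omega^2-M_0^2$. For a transverse polarization $\boldsymbol\epsilon$, define

$$\Sigma_1=(\mathbf k\cdot\mathbf q)\,\boldsymbol\sigma\cdot\boldsymbol\epsilon,\qquad \Sigma_2=(\boldsymbol\epsilon\cdot\mathbf q)\,\boldsymbol\sigma\cdot\mathbf k,\qquad \Sigma_3=(\mathbf q\times\mathbf k)\cdot\boldsymbol\epsilon .$$

The multipoles are given by

$${\cal F}=\frac{m}{4\pi W}T=i\boldsymbol\sigma\cdot\boldsymbol\epsilon\,E_{0+}+\frac{i\Sigma_1P_1+i\Sigma_2P_2+\Sigma_3P_3}{kq}+\dots \tag{2.2}$$

Thus $E_{0+}$ is obtained by averaging over the direction of $\mathbf q$.

I will also use the Breit frame of the nucleon, where the photon and the pion have a common energy $\nu$. Both are their own antiparticles, so below the cuts reversing their four-momenta turns $T$ into $T^\dagger$. Together with time reversal, this implies that **the S-wave in the Breit frame is odd in $\nu$**.

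For an energy argument $w$, set

$$r=\sqrt{M^2-w^2},\qquad A=\arcsin\frac wM,\qquad \ell=\ln\frac M\lambda,\qquad {\cal N}=\frac{eg}{64\pi^2F^3},$$

with $\lambda$ the renormalization scale. For $w>M$ one continues $r\to-il$ and $A\to\pi/2+iL$, where $l=\sqrt{w^2-M^2}$ and $L=\ln[(w+l)/M]$. With $\omega_l=(\mathbf l^2+M^2)^{1/2}$, the basic renormalized loop integral is

$$J(w)=-4\pi\int\frac{d^3l}{(2\pi)^3\,2\omega_l}\,\frac1{w-\omega_l}=-\frac r\pi\Big(\frac\pi2+A\Big)+\frac w\pi\Big(\frac12-\ell\Big). \tag{2.3}$$

A factor $l_il_j$ in the integrand gives $\delta_{ij}K(w)$. Here $K=(w^2-M^2)J/3$, up to a term linear in $w$ and a mass-independent multiple of $w^3$.

### 2.2 Fields and Vertices

The calculation becomes short with a variant of the background field parametrization [12],

$$U=\xi\,U_c\,\xi,\qquad \xi=\exp(i\tau^3\pi^0/2F),$$

where $U_c$ contains only the charged pions. The factor $\xi$ is a local chiral rotation which commutes with the charge matrix. Apart from the anomaly, the $\pi^0$ therefore appears **only with a derivative or with a quark mass**, even for $e\ne0$.

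I take $T$ to be the matrix element of the effective Hamiltonian. For nucleon momenta $\mathbf p,\mathbf p'$, the vertices for emitting a pion $(l_0,\mathbf l)$ and for absorbing the photon are

$$-\frac{ig}{2F}\tau^a\,\boldsymbol\sigma\cdot\Big[\mathbf l-\frac{l_0}{2m}(\mathbf p+\mathbf p')\Big],\qquad -\frac e{2m}\big[Z\,\boldsymbol\epsilon\cdot(\mathbf p+\mathbf p')+\hat\mu\,\boldsymbol\sigma\cdot\mathbf k\;\boldsymbol\sigma\cdot\boldsymbol\epsilon\big]. \tag{2.4}$$

Minimal substitution in the first gives the Kroll-Ruderman vertex and its $1/m$ correction. The contact vertex for $\pi^\pm N'\to\pi^0N$ is

$$-\frac{\eta}{\sqrt2F^2}\,(\gamma\cdot q-\delta_s). \tag{2.5}$$

This is easily verified on shell with the usual fields. There the Weinberg-Tomozawa term gives $\gamma\cdot q-\delta/2$, the $c_5$ term gives $-\delta_s/2$, and the $f_2$ term gives $+\delta_e/2$.

### 2.3 Tree Graphs and Virtual Photons

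Let ${\cal F}^B$ be the covariant pseudovector Born term with the physical $m$, $\kappa$ and $\pi^0NN$ coupling $\eta g_N$. It absorbs all isospin breaking in these parameters, including $\pi^0\eta$ mixing. At threshold,

$$E^B_{0+}=-\eta\,\frac{eg_N}{8\pi m}\,\frac{\mu}{(1+\mu)^{3/2}}\Big(Z-\frac{\mu\kappa}2\Big). \tag{2.6}$$

An S-wave contact term is odd in $\nu$, and one factor $\nu$ comes from the electric field. The $\pi^0$ must supply a further derivative or a quark mass. This excludes terms proportional to $e\nu$ and $e^3\nu$, and leaves

$$E^{ct}_{0+}=e\,\omega\,(a_1M_0^2+a_2\omega^2+a_3\delta_s). \tag{2.7}$$

The constants $a_{1,2}$ already occur in the symmetric theory [4]. In each channel, $a_3$ only shifts $a_1$ at the physical quark masses.

**Photon loops do not contribute at this order.** A one-loop graph with a virtual photon in the loop cannot contain a charged pion, since that would form a second loop. The real photon must then couple to the nucleon, which uses up the single insertion of ${\cal L}^{(2)}$. In Coulomb gauge, a transverse virtual photon would need a further insertion. A Coulomb photon on one static line gives a scaleless integral.

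Unitarity confirms this. The $\gamma N$ cut is of size $k(\alpha/m)E_{0+}=O(p^5)$. (Equation (16) of the preprint [9] has one power of $\mu$ fewer, which I cannot reconcile with this estimate.)

One-photon exchange through the anomaly, the Primakoff graph [13], does contribute. Its sign is fixed as follows. With the convention (2.4), the neutral axial current is $\frac g2\bar N\gamma^\mu\gamma_5\tau^3N-F\partial^\mu\pi^0$. In the chiral limit its divergence must equal $e^2\,\mathbf E\cdot\mathbf B/4\pi^2$. The pion field equation then requires the Hamiltonian density $(\alpha/\pi F)\,\pi^0\,\mathbf E\cdot\mathbf B$.

At momentum $\mathbf Q=\mathbf q-\mathbf k$, the fields of the nucleon are

$$\mathbf E=-ieZ\frac{\mathbf Q}{\mathbf Q^2},\qquad \mathbf B=\frac{e\hat\mu}{2m}\Big(\boldsymbol\sigma-\frac{\mathbf Q\;\boldsymbol\sigma\cdot\mathbf Q}{\mathbf Q^2}\Big)-\frac{\mathbf k+\mathbf q}{2m}\times\mathbf E .$$

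The last term cancels the factor $m/W$ in the Coulomb part. With $\mathbf Q^2=-t$ to this order,

$${\cal F}^\gamma=\frac{e\alpha}{4\pi^2F}\Big\{\frac{Z\,\Sigma_3}{-t}+\frac{i\hat\mu\,\omega}{2m}\Big[\boldsymbol\sigma\cdot\boldsymbol\epsilon-\frac{\boldsymbol\epsilon\cdot\mathbf q\;\boldsymbol\sigma\cdot\mathbf Q}{-t}\Big]\Big\}. \tag{2.8}$$

Its angular average is

$$E^\gamma_{0+}=\frac{e\alpha\hat\mu\,\omega}{8\pi^2Fm}\Big[\frac34+\frac{M_0^2}{8\omega^2}+\frac{M_0^4}{16\omega^3q}\ln\frac{\omega+q}{\omega-q}\Big]. \tag{2.9}$$

The bracket equals one at threshold.

### 2.4 Neutral Pion Loops

Here too the photon uses up the insertion of ${\cal L}^{(2)}$, so the rest of the graph is static. Electric couplings involving the loop pion or its momentum give integrands odd in $\mathbf l$, which vanish. The convection current of the external momenta couples to the conserved charge. Its sum over all positions on the nucleon line telescopes into the Born term with a renormalized coupling. The loop around the $\gamma\pi^0NN$ vertex supplies the same renormalization to the contact part of the Born term.

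Only the magnetic vertex remains. These graphs are linear in $\mathbf q$, so **neutral loops add nothing to $E_{0+}$ beyond the Born term**.

For the P-waves, let $O_1,O_2$ be the two external vertices in time order, with energy $w=\pm\nu$ between them. After removal of the pole, the self-energy gives $3O_2O_1$ and each vertex correction gives $O_2O_1$. Adding the loop around both vertices, one has

$$-\frac{g^2}{16\pi F^2}\,\frac{K(w)-K(0)-wK'(0)}{w^2}\,\big[5\,O_2O_1+\sigma_iO_2O_1\sigma_i\big].$$

The two orderings have $O_2O_1\propto\pm(\Sigma_1-\Sigma_2)+i\Sigma_3$. The bracket multiplies the spin-dependent part by 4 and the other part by 8. For a neutral pion of mass $M$ in the loop, the contributions $R_i(M)$ to $P_i/q$ are therefore

$$R_1=-R_2=C\Big[\omega^2\ell+M^2-\frac{r^3A}\omega\Big],\qquad R_3=-\pi C\,\frac{M^3-r^3}{\omega},\qquad C=\frac{2\eta\hat\mu g^2{\cal N}}{3\pi m}. \tag{2.10}$$

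Here $w=\omega$. I have dropped a mass-independent multiple of $\omega^2$, which cancels below.

## 3 The Charged Pion Cloud

### 3.1 The Static Limit

Inside a charged pion loop the nucleon is $N'$, so its energies are lowered by $\delta$.

If the photon hits the pion, combine the two pion propagators with a Feynman parameter $x$. The photon is real, so the mass is unchanged. The factor $\boldsymbol\epsilon\cdot\mathbf l$ turns the squared propagator into a total derivative. After partial integration, the rule is:

- use the pion momenta $\mathbf l-x\mathbf k$ and $\mathbf l+(1-x)\mathbf k$ at the two ends;
- raise the nucleon energies in the loop by $x\nu$;
- apply $e\eta\int_0^1dx\;\boldsymbol\epsilon\cdot\partial/\partial\mathbf l$ to the numerator.

The graphs with the vertex (2.5) do not depend on $\mathbf q$ and are pure S-wave. The rescattering graph, the triangle graph and their crossed partners sum to

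$$\frac{E_{0+}}{\cal N}=2(\nu-\delta_s)H(\nu)+2(\nu+\delta_s)H(-\nu),\qquad H(\nu)=J(\nu-\delta)-\int_0^1\!dx\,J(x\nu-\delta). \tag{3.1}$$

Use $\int_0^\nu r\,dw=(\nu r+M^2A)/2$ and $\int_0^\nu rA\,dw=(2\nu rA+M^2A^2-\nu^2)/4$. To first order in $\delta$ and $\delta_s$,

$$\frac{E_{0+}}{\cal N}=f(\nu)+\frac{4\delta}\pi\Big(\nu-\frac{M^2A}r\Big)+\delta_s\,S(\nu), \tag{3.2}$$

$$f(w)=M^2A-wr,\qquad S(w)=\frac1\pi\Big[2rA+2w\ell-\frac{M^2A^2}w\Big]. \tag{3.3}$$

Loops which close on a single vertex only renormalize the Born term. In the remaining graphs the $\pi^0$ couples through $\boldsymbol\sigma\cdot\mathbf q$, so they are pure P-wave. Put $J_\pm=J(\pm x\nu-\delta)$. In units of $i{\cal N}g^2\nu^{-1}\int_0^1dx$, emission outside and inside the loop contribute to ${\cal F}$, respectively,

$$(\Sigma_1-\Sigma_2)(J_++J_-)+i\Sigma_3(J_+-J_-),$$

$$(1-2x)(\Sigma_1+\Sigma_2)(J_++J_-)-i\Sigma_3(J_+-J_-).$$

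The value of $J_++J_-$ at $\nu=0$ renormalizes $\kappa$ and must be subtracted. The rest gives $P_i/q={\cal N}g^2(h_i+\delta\,\rho_i)$ at $w=\nu$, with $h_3=\rho_3=0$ and

$$h_2=\frac{2(M^3-r^3)}{3w^2}-M,\qquad h_1=h_2+2M-r-\frac{M^2A}w, \tag{3.4}$$

$$\rho_2=\frac1\pi\Big[1-\frac{2rA}w+\frac{M^2A^2}{w^2}\Big],\qquad \rho_1=\rho_2-\frac4\pi\Big(1-\frac{rA}w\Big). \tag{3.5}$$

The functions $f$ and $h_i$ are the third-order results of ref. [4].

### 3.2 Recoil Corrections from Unitarity and Crossing

It remains to find the charged loops with an isospin-conserving insertion of ${\cal L}^{(2)}$. In these one may set $\delta=\delta_s=0$, but $M_0\ne M$ must be kept. I reconstruct their S-wave from its discontinuity, in the spirit of ref. [14]. In the Breit frame, after subtraction of the Born term, it has three properties.

**(i) Dependence on $M_0$.** The momentum $\mathbf q$ enters only through the $\pi^0$ vertex and the insertion. The external nucleons carry $\pm(\mathbf q-\mathbf k)/2$ and the off-shell ones $\pm(\mathbf q+\mathbf k)/2$, apart from $\mathbf l$. Differences of kinetic energies are therefore linear in $\mathbf q$, and the amplitude is a polynomial in $\mathbf q$ of degree at most two. Its S-wave is linear in $q^2=\nu^2-M_0^2$.

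**(ii) Analyticity.** By the rule of Sect. 3.1, every loop reduces to $x$-integrals of divided differences of $J$ times polynomials. The energies involved are $0$, $\pm\nu$, $x\nu$ and $(x-1)\nu$. None occurs more than twice, and a doubled zero always comes with at least two powers of $\mathbf l$. Hence the only cuts are $\nu^2\ge M^2$, and the branch points are no worse than $1/r$. The growth at infinity is at most a power, and the limit $M\to0$ is finite.

**(iii) Behaviour at $\nu=0$.** The Born term carries the full nucleon poles, so the remainder is regular there. For vanishing quark masses the remainder is proportional both to the photon field strength and, by Sect. 2.2, to $q_\mu$. Being odd, it is then $O(\nu^3)$. This is the soft pion constraint of ref. [15], here at $M\neq0$.

Two odd functions with these properties and the same discontinuity differ by a polynomial of dimension three. Property (iii) excludes $\nu M^2$. Property (ii) excludes inverse powers and logarithms of $M$ in the remaining coefficients. The difference is thus a mass-independent combination of $\nu^3$ and $\nu M_0^2$, which only redefines $a_{1,2}$. **The discontinuity therefore determines the answer.**

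First I transform to the c.m. frame. There the Breit frame moves with velocity $-(\mathbf k+\mathbf q)/2m$, so

$$\nu=\omega+\frac{\mathbf k\cdot\mathbf q+q^2}{2m},\qquad \mathbf k_B-\mathbf k=\mathbf q_B-\mathbf q=\frac{\omega(\mathbf k+\mathbf q)}{2m},\qquad \boldsymbol\epsilon_B=\boldsymbol\epsilon-\frac{(\boldsymbol\epsilon\cdot\mathbf q)\,\mathbf k}{2m\omega}.$$

Insert this into the third-order amplitude

$$\frac T{4\pi}=i{\cal N}\big[f\,\boldsymbol\sigma\cdot\boldsymbol\epsilon+g^2(h_1\Sigma_1+h_2\Sigma_2)/\nu\big]$$

and average over directions. This gives

$$\frac{W}{m}\frac{E^{loop}_{0+}}{\cal N}=f(\omega)+\frac{q^2f'}{2m}+\frac{g^2}{2m}\Big[\omega^2h_1+\frac{q^2}3\big(2h_1+\omega h_1'+h_2\big)\Big]+\text{odd}, \tag{3.6}$$

where "odd" is the fourth-order function just discussed. From (3.3) and (3.4), $f'=2\omega^2/r$ and $2h_1+\omega h_1'+h_2=h_1$.

A better variable is the c.m. energy of the charged pion,

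$$z=\frac{W^2-(m+\delta)^2+M^2}{2W}=\omega-\delta+\frac\Delta{2m}+O(p^3), \tag{3.7}$$

because the physical cusp lies exactly at $z=M$. From here to eq. (3.14), all loop functions have the argument $z$. Equation (3.6) becomes

$$\frac Wm\frac{E^{loop}_{0+}}{\cal N}=f(z)+\frac G{2\pi m},\qquad G_{\rm even}=-2\pi z^2r+\pi g^2\Big(z^2+\frac{q^2}3\Big)h_1 . \tag{3.8}$$

Next I calculate the discontinuity. Only the $\pi^\pm N'$ intermediate state contributes to the S-wave at this order:

$${\rm Im}\,E_{0+}=2{\cal N}\,\frac{m^2}{W^2}\;l\,C_\gamma C_\pi . \tag{3.9}$$

Here $egC_\gamma/\sqrt2F$ and $C_\pi/\sqrt2F^2$ are, up to phases, the tree-level S-waves for $\gamma N\to\pi^\pm N'$ and $\pi^\pm N'\to\pi^0N$. Keeping $\delta$ for a later check, the vertices (2.4) and (2.5) give

$$\begin{aligned}C_\gamma&=1-\frac{\eta z}{2m}-\frac z{2k}\Big(1-\frac{M^2L}{zl}\Big)-\frac{(1-\eta)\,l^2}{6mz},\\ C_\pi&=W-m-\delta_s-\frac{g^2}{2m}\Big[l^2+q^2-\frac{l^2q^2}{3z^2}\Big].\end{aligned} \tag{3.10}$$

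The first two terms of $C_\gamma$ come from the contact vertex. The third is the average of the pion pole term $\boldsymbol\sigma\cdot(\mathbf k-\mathbf l)\,\boldsymbol\epsilon\cdot\mathbf l/(kz-\mathbf k\cdot\mathbf l)$. The last is the convection current of a final proton. The magnetic terms are P-waves.

In $C_\pi$, the direct nucleon pole is a P-wave. The $g^2$ term comes from averaging the crossed pole, which is proportional to

$$\frac{\boldsymbol\sigma\cdot[\mathbf l+z(\mathbf l+2\mathbf q)/2m]\;\;\boldsymbol\sigma\cdot[\mathbf q+z(2\mathbf l+\mathbf q)/2m]}{\omega+\mathbf l\cdot\mathbf q/m+q^2/2m}.$$

Now insert $k=z+\delta-M^2/2m$ and $W-m=z+\delta+l^2/2m$, and write $G=G_0+g^2(G_1+q^2G_2)$. The $1/m$ terms of (3.9) give

$$\begin{aligned}{\rm Im}\,G_0&=-\pi M^2zL-\pi l\,\big[(1+2\eta)z^2+2M^2+\tfrac23(1-\eta)l^2\big],\\ {\rm Im}\,G_1&=-\pi l^2\Big(l+\frac{M^2L}z\Big),\qquad {\rm Im}\,G_2=-\pi\,\frac{2z^2+M^2}{3z^2}\Big(l+\frac{M^2L}z\Big).\end{aligned} \tag{3.11}$$

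Subtract the imaginary part of $G_{\rm even}$, using ${\rm Im}\,h_1=l-2l^3/3z^2-M^2L/z$. The remainder is turned into an odd function with ${\rm Im}(rA)=-\pi l/2$ and ${\rm Im}A^2=\pi L$. Property (ii) fixes the terms with $\ell$, and (iii) fixes the rational terms. One finds

$$\begin{aligned}G_0&=u\,z^2(rA+z\ell)+v\,M^2(rA-z)-M^2zA^2-2\pi z^2r,\\ G_1&=\frac83z^2(rA+z\ell)-\frac{M^2}3(2rA+z)+\frac{M^4A^2}z+\pi z^2h_1,\\ G_2&=\frac{14}9(rA+z\ell)+\frac{M^2(10\,rA-7z)}{9z^2}-\frac{M^2(z^2+M^2)A^2}{3z^3}+\frac\pi3h_1,\end{aligned} \tag{3.12}$$

with $(u,v)=(10,4)$ for the proton and $(14/3,\,4/3)$ for the neutron.

This solution can be verified directly. The last term in each line is the even part (3.8), and the imaginary parts are (3.11). The combination $rA+z\ell$ is finite as $M\to0$. Since $rA=z+O(z^3)$ and $MA=z+O(z^3)$, the odd parts of $G_{0,1}$ are $O(z^3)$ and $G_2$ is $O(z)$.

### 3.3 The Low-Energy Theorem

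Expressing (3.2) through $z$ adds $\delta f'$ to its $\delta$ term. Collecting all pieces, the electric dipole amplitude in QCD plus QED is

$$\boxed{\;E_{0+}=E^B_{0+}+E^\gamma_{0+}+E^{ct}_{0+}+\frac mW\,{\cal N}\Big\{f+\delta\,D+\delta_s\,S+\frac{G_0+g^2(G_1+q^2G_2)}{2\pi m}\Big\}+O(p^5)\;} \tag{3.13}$$

where

$$D=\frac{4z}\pi-2r+\frac{4M^2}{\pi r}\Big(\frac\pi2-A\Big). \tag{3.14}$$

The other terms are given in Sect. 2.3 and in eqs. (3.3) and (3.12). The $1/r$ singularities of (3.2) and (3.6) have disappeared, so (3.13) is finite at the cusp.

To compare with (1.1), take the proton at threshold and re-expand around $\omega=M_0$:

$$E_{0+}=-\frac{eg_p}{8\pi m}\,\mu\Big\{1-\frac{\alpha(1+\kappa_p)}{\pi g}-\Big[\frac{3+\kappa_p}2+\Big(\frac m{4F}\Big)^2\Phi\Big(\frac{M_0}M\Big)\Big]\mu+\dots\Big\}. \tag{3.15}$$

The dots stand for the other fourth-order terms of (3.13). The function

$$\Phi(y)=\frac{2}{\pi y^2}\Big(\arcsin y-y\sqrt{1-y^2}\Big)$$

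is contained in the third-order result of ref. [4]. It equals 1 in the isospin limit and 0.73 at the physical masses.

Equation (3.15) shows that the chiral and isospin limits do not commute. Let the quark masses vanish at fixed $e$ and fixed $m_u/m_d$. Then $M$ stays finite, and every loop term in (3.2) and (3.6) is $O(M_0^3)$ or smaller. The older theorem [3] is recovered through fourth order, but with its leading coefficient changed by the anomaly. The neutron acquires a term linear in the pion mass, $e\alpha\kappa_n\mu/8\pi^2F$, which is absent in the isospin limit.

### 3.4 The Higher Multipoles

Let $\bar P_i(\omega;M)$ be the loop contribution to $P_i/q$ through fourth order in the symmetric theory with pion mass $M$. For the proton it is given in refs. [4,5].

By property (i), the charged loops give P-waves in the Breit frame whose coefficients do not depend on $M_0$. In the c.m. frame, $M_0$ enters only through the kinematics of the third-order term $k\,h_i(\nu)/\nu$. At fixed $\omega$, both $k$ and $\nu$ exceed their symmetric values by $\Delta/2m$. Adding (3.5) and correcting the mass in the neutral loops (2.10), one obtains

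$$\frac{P_i^{loop}}q=\bar P_i(\omega;M)+{\cal N}g^2\Big[\frac\Delta{2m}h_i'(\omega)+\delta\,\rho_i(\omega)\Big]+R_i(M_0)-R_i(M). \tag{3.16}$$

As before, the charged loops should be re-expanded in $z$ near the cusp. The Born and Primakoff terms must be added. The P-wave counterterms keep their form, since they start at third order and isospin breaking costs two more orders.

The D-wave loops come only from the terms quadratic in $\mathbf q$ in Sect. 3.2. Divided by $q^2$, they equal the symmetric ones evaluated at the charged pion mass. Higher waves receive only the Born and Primakoff terms.

### 3.5 Checks and Numbers

The calculation can be tested in four ways.

First, the $\delta$ terms of (3.9) are $2\delta\,l-\delta_s(l+M^2L/z)$ in units of ${\cal N}$. This equals ${\rm Im}(\delta D+\delta_sS)$, which was obtained from the diagrams.

Second, at the cusp $C_\pi=M+\delta_e-g^2\Delta/2m$. This reproduces the leading shifts of both charge exchange scattering lengths in ref. [11]. Physical masses with a symmetric Weinberg-Tomozawa vertex would give $\delta/2$ in place of $\delta_e$. For the proton that is $+0.65$ MeV instead of about $-0.76$ MeV, a one per cent error in the cusp strength.

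Third, take the isospin limit at threshold. Including the expansion of $m/W$, the fourth-order loop term of (3.13) is

$$\frac{{\cal N}M^3}{2\pi m}\Big[\Big(u+\frac83g^2\Big)\ell-\frac{5\pi^2}4-v+g^2\Big(\frac{5\pi}3-\frac{\pi^2}4-\frac13\Big)\Big]. \tag{3.17}$$

For both nucleons, every logarithm and every term with $\pi$ or $\pi^2$ agrees with the diagrammatic result, eq. (4.12a) of ref. [4]. That result was not used as input. The rational constants only fix the translation of conventions,

$$e(a_1+a_2)=e(a_1+a_2)_{[4]}+\frac{4{\cal N}}{9\pi m}\,(1-\eta-g^2).$$

Fourth, repeat Sect. 2.4 with a charged pion in the loop. The weights $(4\hat\mu,\,8\hat\mu)$ become $(4\hat\mu+4\hat\mu',\,4\hat\mu-4\hat\mu')$, where $\hat\mu'$ belongs to $N'$. The sum gives the combinations $2\kappa_p+\kappa_n$ in $P_{1,2}$ and $3+3\kappa_p-\kappa_n$ in $P_3$, with the non-analytic coefficients found in ref. [5].

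To see the size of the effects, I insert $g=1.29$, $F=92.4$ MeV, $\lambda=m$ and $\eta\delta_s\simeq2.05$ MeV [11]. At threshold, $z/M=0.963$ for the proton and $0.979$ for the neutron. The contributions to $E_{0+}$, in units of $10^{-3}/M_{\pi^+}$, are:

| Term | Proton | Neutron |
|---|---|---|
| Third-order loop, $f$ | $1.94$ | $2.18$ |
| Nucleon mass difference, $\delta D$ | $+0.034$ | $-0.037$ |
| Quark mass vertex, $\delta_sS$ | $-0.041$ | $+0.044$ |
| Pion mass difference in the recoil term, $g^2\Delta\,G_2/2\pi m$ | $-0.018$ | $-0.020$ |
| Anomaly, $E^\gamma_{0+}$ | $+0.017$ | $-0.012$ |

The fourth row is what one misses by using the symmetric relation $q^2=z^2-M^2$. The scale dependence of the third and fourth rows is compensated by the counterterms.

For the proton, the anomaly and the neutral loops raise $P_3/q$ at threshold by about $0.005$ and $0.004$ GeV$^{-2}$, respectively. Together this is between one and two per cent of that multipole.

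## 4 Summary and Outlook

I have extended the LET (1.1) to broken isospin at complete one-loop order, for both nucleons and with the full energy dependence. Photon loops vanish at this order, and neutral pion loops affect only the P-waves. The charged pion loops in the S-wave follow from tree amplitudes, crossing and the soft pion constraint. Apart from polynomial counterterms, isospin breaking is fixed by the physical masses and couplings and by the strong part of $m_n-m_p$. The anomaly changes the leading coefficient of the LET.

With the cusp placed through the variable $z$, the remaining calculable corrections are each below $0.05\cdot10^{-3}/M_{\pi^+}$ at threshold and partly cancel. This supports the assumption, made in earlier work, that the displacement of the thresholds is the dominant effect.

The result does not cure the slow convergence of the symmetric series, whose fifth-order terms are probably larger than these corrections. The threshold value also still depends on one combination of counterterms per channel. For the neutron, (3.13) does not apply in the narrow region $|l|\lesssim\alpha M$ around the $\pi^-p$ threshold, where Coulomb exchange must be resummed. The charged pion channels, where photon loops already enter at third order, remain to be done.
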